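\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Stasss}{Standing Assumption}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Pc}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}{^{\intercal}}
\newcommand{\jb}[1]{\langle #1\rangle}
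\allowdisplaybreaks

\title{BSDEs with diffusion constraint\\ and viscous Hamilton-Jacobi equations:\\ sharp conditions for solvability, continuity and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cosso, Pham and Xing represented a possibly discontinuous viscosity solution of a convex viscous Hamilton-Jacobi equation by a BSDE with diffusion constraint. We replace their upper bound on the Hamiltonian and their lower bound on the terminal condition by a necessary and sufficient condition, and we show that the BSDE selects the maximal viscosity solution. We then prove a comparison principle which allows all coefficients to be unbounded. Its growth class is given by an integral test and is optimal from above and from below. Its continuity requirement is optimal for double phase Hamiltonians. As a consequence, we find the exact range of exponents in which the solution of Cosso, Pham and Xing is always continuous, and we prove uniqueness in that range. Outside it, a doubling strategy can produce two nonnegative solutions of polynomial growth.
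\end{abstract}

\section{Introduction}

Let $T>0$ and $d\geq1$. This paper is about the terminal value problem
\begin{equation}\label{PDE}
\begin{cases}
-\partial_tu-\Lc u+F\big(x,u,\varrho\trans(x)Du\big)=0 &\text{on }[0,T)\times\R^d,\\
u(T,\cdot)=g&\text{on }\R^d,
\end{cases}
\end{equation}
where $\Lc u=b\cdot Du+\frac12\mathrm{tr}[\sigma\sigma\trans D^2u]$. The $d\times d$ matrices $\sigma(x)$ and $\varrho(x)$ are unrelated and may be degenerate. We write $\jb x=(1+|x|^2)^{1/2}$ and $q'=q/(q-1)$.

Cosso, Pham and Xing \cite[Theorem 1.1]{CPX} proved that a backward stochastic differential equation (BSDE) with a constraint on its martingale part yields a viscosity solution of \eqref{PDE}, in the discontinuous sense. Besides regularity and convexity, they assume
\begin{equation}\label{CPX}
\begin{gathered}
\|\varrho(x)\|\leq C\jb x^{p_\varrho},\qquad -C\jb x^{p_g}\leq g(x)\leq C\jb x^{q_g},\\
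c|z|^p-C\jb x^{p_F}\leq F(x,0,z)\leq C\big(|z|^q+\jb x^{q_F}\big).
\end{gathered}
\end{equation}
Here $c>0$, $1<p\leq q$, the exponents are nonnegative, and either $p_\varrho<1$ and $q_F\vee p_g<(1-p_\varrho)q'$, or $p_\varrho=1$ and $q_F=p_g=0$. (The constants are normalized differently in \cite{CPX}. This is immaterial, since a scalar factor can be moved from $\varrho$ into $F$.) They obtain continuity and uniqueness only through the comparison theorem of Da Lio and Ley \cite{DL11}, which needs a bounded $\varrho$ and growth of order at most $q'$.

We determine when the representation holds, which solution it selects, and for which exponents that solution is continuous and unique. Throughout, we assume the following.

\begin{Stasss}\label{A}\
\begin{enumerate}
\item[\rm(i)] $b,\sigma,\varrho$ are Lipschitz continuous.
\item[\rm(ii)] $F(x,y,z)$ is continuous, convex in $z$, and Lipschitz in $y$ with constant $L$.
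\item[\rm(iii)] For each $R\geq0$ there is $C_R$ such that $F(x,0,z)\geq R|z|-C_R\jb x^{C_R}$.
\item[\rm(iv)] $g$ is continuous, and $g(x)\leq C\jb x^C$ for some $C$.
\end{enumerate}
\end{Stasss}

No upper bound on $F$, no lower bound on $g$ and no rate of superlinearity is imposed. The conjugate function
\[
f(x,a,y)=\max_{z\in\R^d}\,[-a\cdot z-F(x,y,z)]
\]
is continuous, $L$-Lipschitz in $y$, and superlinear in $a$ locally uniformly in $(x,y)$. Moreover,
\begin{equation}\label{dual}
F(x,y,z)=\max_{a\in\R^d}\,[-a\cdot z-f(x,a,y)],\qquad f(x,a,0)\leq C_R\jb x^{C_R}\ \text{ for }|a|\leq R.
\end{equation}
In \cite{CPX} it is $f$ that is assumed continuous in $x$. Under \eqref{CPX} this is equivalent, by convexity, to the continuity of $F$. The hypotheses of \cite{CPX} therefore amount to Assumption \ref{A} together with \eqref{CPX}.

Equation \eqref{PDE} is the Bellman equation of a control problem with dynamics
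\[
dX_s^{t,x,\alpha}=\big(b(X_s^{t,x,\alpha})+\varrho(X_s^{t,x,\alpha})\alpha_s\big)ds+\sigma(X_s^{t,x,\alpha})dW_s,\qquad X_t^{t,x,\alpha}=x,
\]
where $W$ is a $d$-dimensional Brownian motion. For $n\geq0$, let $\Ac_n$ be the set of predictable controls with $|\alpha|\leq n$, and put $f_n=f\vee(-n)$ and $g_n=g\vee(-n)$. As recalled in Section \ref{S2}, exactly one continuous function $u_n$ of polynomial growth satisfies
\begin{equation}\label{un}
u_n(t,x)=\inf_{\alpha\in\Ac_n}\E\Big[\int_t^Tf_n\big(X_s^{t,x,\alpha},\alpha_s,u_n(s,X_s^{t,x,\alpha})\big)ds+g_n(X_T^{t,x,\alpha})\Big],
\end{equation}
and $u_n$ decreases with $n$. From now on $u$ denotes the upper semicontinuous function
\[
u=\lim_{n\to\infty}u_n\colon[0,T]\times\R^d\to[-\infty,\infty).
\]
If $F$ does not depend on $y$, monotone convergence gives
\begin{equation}\label{value}
u(t,x)=\inf_{\alpha\text{ bounded}}\E\Big[\int_t^Tf(X_s^{t,x,\alpha},\alpha_s)ds+g(X_T^{t,x,\alpha})\Big].
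\end{equation}

As in \cite{CPX}, we now replace the control by $I_s=a+B_s-B_t$, where $B$ is a Brownian motion independent of $W$. Let $X=X^{t,x,a}$ be the resulting state process. The \emph{BSDE with diffusion constraint} is
\begin{equation}\label{BSDE}
\begin{cases}
\displaystyle Y_s=g(X_T)+\int_s^Tf(X_r,I_r,Y_r)dr-(K_T-K_s)-\int_s^TZ_rdW_r-\int_s^TV_rdB_r,\\
V=0\quad ds\otimes d\P\text{-a.e.},
\end{cases}
\end{equation}
for $t\leq s\leq T$, with $K$ nondecreasing; see Definition \ref{Dsol}. Let $\Pc$ be the class of functions of $(t,x)$ that are bounded \emph{from above} by $C\jb x^C$ for some $C$.

\begin{Theorem}\label{T1}\
\begin{enumerate}
\item[\rm(i)] For any $(t,x,a)$, equation \eqref{BSDE} has a solution if and only if $u(t,x)>-\infty$. In that case it has a unique maximal solution, and
\[
Y_s^{t,x,a}=u(s,X_s^{t,x,a}),\qquad t\leq s\leq T.
\]
In particular, $Y_t^{t,x,a}=u(t,x)$ does not depend on $a$.
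\item[\rm(ii)] Every viscosity subsolution $w\in\Pc$ of \eqref{PDE} satisfies $w\leq u$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] \eqref{PDE} has a viscosity solution in $\Pc$;
\item[\rm(b)] \eqref{PDE} has a locally bounded viscosity subsolution in $\Pc$;
\item[\rm(c)] $u$ is locally bounded.
\end{enumerate}
When they hold, $u$ is the maximal viscosity solution of \eqref{PDE} in $\Pc$.
\end{enumerate}
\end{Theorem}

The representation thus holds whenever there is a solution in $\Pc$ to represent. To state explicit conditions, fix $q>1$ and $p_\varrho\in[0,1]$, and set
\[
\psi(x)=\jb x^{1-p_\varrho}\ \text{ if }p_\varrho<1,\qquad\psi(x)=1+\log\jb x\ \text{ if }p_\varrho=1.
\]
\begin{itemize}
\item[(Q)] For some $M$, $\ \|\varrho(x)\|\leq M\jb x^{p_\varrho}$ and $F(x,0,z)\leq M(|z|^q+\psi(x)^{q'})$.
\item[(Q$_0$)] (Q) holds, and for each $\eps>0$ there is $C_\eps\geq0$ such that
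\[
F(\cdot,0,z)\leq M|z|^q+\eps\psi^{q'}+C_\eps,\qquad g\geq-\eps\psi^{q'}-C_\eps.
\]
\item[(G)] For each $R$ there is $\Lambda\geq1$ such that, for $|x|,|x'|\leq R$ and $z\in\R^d$,
\[
|x-x'|^2\big(1+|z|^2+|F(x',0,z)|\big)\leq\Lambda^{-1}\ \Longrightarrow\ \Lambda F(x,0,z/\Lambda)\leq F(x',0,z)+\Lambda^2.
\]
\end{itemize}
A \emph{gauge} is a $C^1$ function $k\colon[0,\infty)\to[1,\infty)$ with $0\leq rk'(r)\leq k(r)$. Note that $k(cr)\leq ck(r)$ for $c\geq1$. The relevant integral test is
\begin{equation}\label{test}
\int_1^\infty\frac{dr}{r\,k(r)}=\infty.
\end{equation}
It is satisfied by $k=1$ and by $k(r)=\log(e+r)$.

\begin{Theorem}\label{T2}
Let $k$ be a gauge satisfying \eqref{test}.
\begin{enumerate}
\item[\rm(i)] Under {\rm(Q$_0$)} we have $u\geq-C\psi^{q'}$. Hence \eqref{BSDE} has a maximal solution for every $(t,x,a)$, and $u$ is a viscosity solution of \eqref{PDE}.
\item[\rm(ii)] Assume {\rm(Q)} and {\rm(G)}. Let $w$ be a subsolution and $v$ a supersolution of \eqref{PDE} such that
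\begin{equation}\label{class}
-C_0\psi^{q'}\leq w\leq C_0\,\psi^{q'}k(\psi)^{q'},\qquad v\geq-C_0\,\psi^{q'}k(\psi)^{q'-1}
\end{equation}
for some $C_0>0$. Then $w\leq v$.
\item[\rm(iii)] Assume {\rm(Q$_0$)} and {\rm(G)}, and that $g$ and $-\min_zF(\cdot,0,z)$ are bounded above by $C\psi^{q'}k(\psi)^{q'}$. Then $u$ is continuous. It is the only viscosity solution in $\Pc$ that is bounded below by a multiple of $-\psi^{q'}k(\psi)^{q'-1}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{RG}
Condition (G) holds in each of the following cases.

\textbf{1.} $c_R|z|^q-C_R\leq F(x,0,z)\leq C_R(1+|z|^q)$ for $|x|\leq R$, with $c_R>0$. Indeed, $\Lambda F(x,0,z/\Lambda)\leq C_R\Lambda+C_R\Lambda^{1-q}|z|^q$. No modulus of continuity in $x$ is needed.

\textbf{2.} $|F(x,0,z)-F(x',0,z)|\leq m_R((1+|z|)|x-x'|)$ for a modulus $m_R$, as in \cite{DL11}. Indeed, convexity gives $\Lambda F(x,0,z/\Lambda)\leq F(x,0,z)+(\Lambda-1)F(x,0,0)$.

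\textbf{3.} $F=|z|^p+\kappa(x)|z|^q$, where $1<p\leq q$, $\kappa\geq0$ is $\gamma$-H\"older continuous, $0<\gamma\leq1$, and
\begin{equation}\label{gap}
q\leq p+\gamma\max\{1,p/2\}.
\end{equation}
Indeed, for $|z|\geq1$ the premise of (G) gives $|x-x'|\leq|z|^{-\max\{1,p/2\}}$. Hence $\kappa(x)|z|^q\leq\kappa(x')|z|^q+C|z|^p$, and it suffices to take $\Lambda$ large.
\end{Remark}

The next result shows that these conditions are sharp. In particular, neither of the two different powers of $k$ in \eqref{class} can be increased.

\begin{Theorem}\label{T3}
Fix $T>0$, $q>1$, $p_\varrho\in[0,1]$, and a gauge $k$ for which \eqref{test} fails. Each of the following occurs for some coefficients satisfying Assumption \ref{A} and {\rm(Q)}.
\begin{enumerate}
\item[\rm(i)] $F=|z|^q$, $|g|\leq C\psi^{q'}$, and $u(0,\cdot)\equiv-\infty$.
\item[\rm(ii)] $F=|z|^q$, $g=0$, and there is a continuous supersolution $v\not\equiv0$ with $-C\psi^{q'}k(\psi)^{q'-1}\leq v\leq0$.
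\item[\rm(iii)] $d=3$, $g=0$, $F=|z|^q-\Pi(x)$ with $\Pi\geq0$ of polynomial growth, and there are two viscosity solutions between $0$ and $C\psi^{q'}k(\psi)^{q'}$ that differ on a nonempty open set.
\item[\rm(iv)] For any given $p\in(1,q)$ and $\gamma\in(0,1]$ violating \eqref{gap}: $b=0$, $\sigma$ and $\varrho$ are constant, $g$ is bounded, $F=|z|^p+\kappa(x)|z|^q$ with $\kappa\geq0$ bounded and $\gamma$-H\"older, and $u$ is discontinuous.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{Cor}
Fix exponents $p,q,p_\varrho,p_F,q_F,p_g,q_g$ as in \eqref{CPX}. The solution constructed in \cite{CPX} is continuous, in every dimension and for all coefficients satisfying Assumption \ref{A} and \eqref{CPX}, if and only if
\[
p=q\qquad\text{and}\qquad p_F\vee q_g\leq(1-p_\varrho)q'.
\]
In that case it is the unique viscosity solution with $|u|\leq C\psi^{q'}$.
\end{Corollary}

\begin{Example}[Hamiltonians without power growth]
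If $g\geq-C$ and $F(x,0,0)\leq C$, then $-Ce^{(L+1)(T-t)}$ is a subsolution, so the conditions of Theorem \ref{T1}(ii) hold. This covers $F=e^{|z|^2}$ and $F=|z|\log(1+|z|)$, both excluded by \eqref{CPX}.
\end{Example}

\begin{Example}[Linearly growing $\varrho$]
Let $p=q=2$ and $p_\varrho=1$, as for indifference pricing in a lognormal factor model, and let $p_F=q_F=0$. Then \cite{CPX} requires $g$ to be bounded below and gives no uniqueness. Theorem \ref{T2} gives the representation, continuity and uniqueness as soon as $g^-=o(\log^2|x|)$ and $g^+=O\big((\log|x|\,\log\log|x|)^2\big)$.
\end{Example}

\begin{Remark}[Related work]
\textbf{1.} The representation of Bellman equations by control randomization is due to Kharroubi and Pham \cite{KP}. Fuhrman and Pham \cite{FP} identified the constrained BSDE with the value function directly, and \cite{Fu} surveys later work. Our proof of Theorem \ref{T1} does not use the penalized BSDEs of these papers and of \cite{CPX}. It conditions on the path of $B$ and uses the classical approximation by step controls \cite{Kr}.

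\textbf{2.} The closest comparison results are those of Da Lio and Ley \cite{DL06,DL11}, for bounded $\varrho$ and solutions of size $O(|x|^{q'})$. Within Assumption \ref{A}, this is the case $p_\varrho=0$, $k=1$ of Theorem \ref{T2}(ii). See also \cite{KL} for stationary equations, and \cite{AT,Da} for Hamiltonians of power growth that are locally Lipschitz in $x$. From \cite{DL06,DL11,KL} we borrow the idea of comparing $v$ with $\mu w$, $\mu<1$. We add two devices: we average over many doubling scales, and we treat $\mu$ as a variable of the maximization. The lower class in \eqref{class} is a nonlinear analogue of T\"acklind's class \cite{Ta}. Blow-up at critical growth, as in Theorem \ref{T3}(i), is well known for $p_\varrho=0$; see \cite{DL11}.

\textbf{3.} Condition (G) resembles condition (A1) for generalized Orlicz spaces \cite{HH}, and \eqref{gap} resembles the bounds known for double phase integrals \cite{CM,BGS}. Theorem \ref{T3}(iv) is a stochastic variant of Mani\`a's example of the Lavrentiev phenomenon \cite{Ma}. Theorem \ref{T3}(iii) is modelled on the gambler's doubling strategy.

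\textbf{4.} Sharpness refers to the class of all coefficients, and particular equations may behave better. For instance, Barles, Quaas and Rodr\'iguez \cite{BQR} prove uniqueness of solutions bounded from below, with no upper growth restriction, for $\partial_tu-\Delta u+|Du|^q=\Pi(x)$ with $q>2$. By Theorem \ref{T3}(iii), this does not extend to \eqref{PDE}.
\end{Remark}

\section{BSDE with diffusion constraint}\label{S2}

Fix $(t,x,a)$. Let $(\Fc_s)_{t\leq s\leq T}$ be the augmented filtration generated by the increments of $W$ and $B$ after time $t$. By \cite[Lemma 2.1]{CPX}, which only uses Assumption \ref{A}(i), $X$ is well defined and $\sup_s|X_s|$ has finite moments of all orders.

\begin{Definition}\label{Dsol}
A \emph{solution} of \eqref{BSDE} is a quadruple $(Y,Z,V,K)$ satisfying \eqref{BSDE} such that: $Y$ is c\`adl\`ag and adapted, with $\E[\sup_sY_s^+]<\infty$; $Z$ is predictable, with $\int_t^T|Z_s|^2ds<\infty$ a.s.; $K$ is predictable, c\`adl\`ag, finite and nondecreasing, with $K_t=0$. It is \emph{maximal} if $Y$ dominates the first component of every solution.
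\end{Definition}

This class contains the square integrable solutions used in \cite{CPX}. Under \eqref{CPX} the two maximal solutions coincide, see Remark \ref{Rsame}.

We first recall two classical facts on bounded controls. Put $\Lc^a\varphi=\Lc\varphi+\varrho a\cdot D\varphi$. Call a pair of continuous functions $\ell(s,x,a)$, $h(x)$ \emph{admissible} if both have polynomial growth in $x$, uniformly for $s\in[0,T]$ and $a$ in bounded sets. Set
\[
\Vc_n[\ell,h](t,x)=\inf_{\alpha\in\Ac_n}\E\Big[\int_t^T\ell(s,X_s^{t,x,\alpha},\alpha_s)ds+h(X_T^{t,x,\alpha})\Big].
\]
\begin{itemize}
\item[(S1)] The function $v=\Vc_n[\ell,h]$ is continuous, has polynomial growth, and does not depend on the filtered space carrying $W$. For each $\alpha\in\Ac_n$, the process $v(s,X_s^{t,x,\alpha})+\int_t^s\ell(r,X_r^{t,x,\alpha},\alpha_r)dr$ is a submartingale. Moreover, $v$ is a viscosity solution of $-\partial_tv-\min_{|a|\leq n}[\Lc^av+\ell]=0$. See \cite[Chapter 3]{Kr} and \cite[Chapters IV--V]{FS}.
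\item[(S2)] Let $\ell(s,x,a,y)$ be continuous and uniformly Lipschitz in $y$. Let $w$ and $v$ be a subsolution and a supersolution of $-\partial_tv-\min_{|a|\leq n}[\Lc^av+\ell(t,x,a,v)]=0$, with $w,-v\in\Pc$ and $w(T,\cdot)\leq v(T,\cdot)$. Then $w\leq v$. This is the usual doubling of variables \cite[Section 8]{CIL}, localized by $\eta e^{\lambda(T-t)}\jb x^m$ with $m$ and $\lambda$ large.
\end{itemize}
For the weight $\omega(t,x)=e^{\lambda(T-t)}\jb x^m$, the standard moment estimates give
\begin{equation}\label{weight}
\sup_{\alpha\in\Ac_n}\E\int_t^T\omega(s,X_s^{t,x,\alpha})ds\leq\frac{C_{n,m}}\lambda\,\omega(t,x).
\end{equation}
For large $m$ and $\lambda$, the right-hand side of \eqref{un} is therefore a contraction for the norm $\sup|\cdot|/\omega$. This defines $u_n$. By (S1), $u_n$ is a viscosity solution of \eqref{PDE} with $g_n$ in place of $g$ and with
\[
F_n(x,y,z)=\max_{|a|\leq n}[-a\cdot z-f_n(x,a,y)]
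\]
in place of $F$. Since $F_n\leq F_{n+1}$ and $g_n\geq g_{n+1}$, (S2) gives $u_{n+1}\leq u_n$.

The next lemma is where the constraint is used. An inequality between stochastic differentials means that the difference of the two sides is the differential of a nondecreasing process.

\begin{Lemma}\label{Lcond}
Let $(\ell,h)$ be admissible. Let $U$ be c\`adl\`ag and adapted, with $\E[\sup_sU_s^+]<\infty$ and
\[
dU_s\geq-\ell(s,X_s,I_s)ds+Z_sdW_s,\qquad U_T\leq h(X_T),
\]
where $Z$ is predictable and $\int_t^T|Z_s|^2ds<\infty$ a.s. Then $U_s\leq\Vc_n[\ell,h](s,X_s)$ for all $s$ and $n$.
\end{Lemma}

\begin{proof}
\textbf{Step 1.} Let $t\leq s<s'\leq T$ and $c\in\R^d$. For $\varphi$ continuous and of polynomial growth, put
\[
S^c_{s,s'}\varphi(y)=\E\Big[\int_s^{s'}\ell(r,\bar X^y_r,c)dr+\varphi(\bar X^y_{s'})\Big],
\]
where $\bar X^y$ starts from $y$ at time $s$ and is driven by the constant control $c$. This expression is continuous in $(c,y)$ and of polynomial growth in $y$. We claim that
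\begin{equation}\label{onestep}
U_{s'}\leq\varphi(X_{s'})\quad\Longrightarrow\quad U_s\leq S^c_{s,s'}\varphi(X_s).
\end{equation}
Take $A\in\Fc_s$ of positive probability on which $X_s$, $I_s$ and $U_s$ are bounded. For $\eps\in(0,1)$ let
\[
E_\eps=\Big\{\sup_{s\leq r\leq s'}\big|I_r-I_s-\big(1\wedge\tfrac{r-s}\eps\big)(c-I_s)\big|<\eps\Big\}.
\]
Then $\P(E_\eps|\Fc_s)=\pi_\eps(I_s)$. The function $\pi_\eps$ is lower semicontinuous, and it is positive because Wiener measure has full support. Hence
\[
\frac{d\Q_\eps}{d\P}=\frac{1_A1_{E_\eps}}{\P(A)\,\pi_\eps(I_s)}
\]
is a bounded density, and $\Q_\eps=\P(\cdot|A)$ on $\Fc_s$.

Let $\Gc_r=\Fc_r\vee\sigma(I)$. By independence, $W$ is a $(\Gc_r)$-Brownian motion under $\P$. The density is $\Gc_s$-measurable, so $(W_r-W_s)_{r\geq s}$ remains one under $\Q_\eps$. Moreover, under $\Q_\eps$ the process $I$ is bounded on $[s,s']$ uniformly in $\eps$. Localizing the stochastic integral, and applying Fatou's lemma with the majorant $\sup U^+$, we get
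\[
\E[U_s|A]\leq\E^{\Q_\eps}\Big[\int_s^{s'}\ell(r,X_r,I_r)dr+\varphi(X_{s'})\Big].
\]
Under $\Q_\eps$ we have $|I_r-c|<\eps$ for $s+\eps\leq r\leq s'$. Standard estimates show that the moments of $\sup_{[s,s']}|X|$ are bounded uniformly in $\eps$, and that $\E^{\Q_\eps}\sup_{[s,s']}|X-\bar X^{X_s}|^2\leq C\eps$. The law of $\bar X^{X_s}$ under $\Q_\eps$ is its law under $\P(\cdot|A)$. So the right-hand side tends to $\E[S^c_{s,s'}\varphi(X_s)|A]$ as $\eps\to0$, which proves \eqref{onestep}.

\textbf{Step 2.} Let $s=s_0<\dots<s_N=T$ be a dyadic partition of $[s,T]$. Put $\varphi_N=h$ and $\varphi_i=\min_{|c|\leq n}S^c_{s_i,s_{i+1}}\varphi_{i+1}$. Backward induction, using \eqref{onestep} for a countable dense set of $c$, gives $U_s\leq\varphi_0(X_s)$. By successive conditioning, $\varphi_0$ is at most the cost of any control in $\Ac_n$ that is constant in time on each $(s_i,s_{i+1}]$. As the partition varies, these controls are dense in $\Ac_n$ for the norm of $L^2(dr\otimes d\P)$, and the cost is continuous for that norm. This gives the assertion a.s.\ for each $s$, hence for all $s$ by right continuity.
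\end{proof}

\begin{Proposition}\label{Pupper}
Every solution of \eqref{BSDE} satisfies $Y_s\leq u(s,X_s)$ for $t\leq s\leq T$.
\end{Proposition}

\begin{proof}
The Meyer--Tanaka formula gives
\[
d(e^{Ls}Y_s^+)\geq-e^{Ls}f^+(X_s,I_s,0)ds+e^{Ls}1_{\{Y_{s-}>0\}}Z_sdW_s.
\]
By Lemma \ref{Lcond}, $Y_s\leq C\jb{X_s}^m$ for some $C$ and $m$. Fix $n$, increase $m$ so that $|u_n|\leq C\jb x^m$, and take $\lambda>4LC_{n,m}$ in \eqref{weight}. Let $\delta\geq0$ be the smallest constant such that, a.s., $Y_s\leq(u_n+\delta\omega)(s,X_s)$ for all $s$.

The map $y\mapsto f_n(x,a,y)+Ly$ is nondecreasing and $2L$-Lipschitz, and $f\leq f_n$. Hence Lemma \ref{Lcond} applies to $e^{-Ls}Y_s$, with $h=e^{-LT}g_n$ and $\ell=\ell_0+2L\delta e^{-Ls}\omega$, where
\[
\ell_0(s,x,a)=e^{-Ls}\big[f_n(x,a,u_n(s,x))+Lu_n(s,x)\big].
\]
By (S1) and (S2), $\Vc_n[\ell_0,h]=e^{-Ls}u_n$. Together with \eqref{weight}, this gives $Y_s\leq(u_n+\frac\delta2\omega)(s,X_s)$. So $\delta=0$, and we let $n\to\infty$.
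\end{proof}

\begin{Proposition}\label{Pexist}
If $u(t,x)>-\infty$, then $Y_s=u(s,X_s)$ is the first component of a solution of \eqref{BSDE}.
\end{Proposition}

\begin{proof}
For $\nu\in\mathbb Z^d$, let $\P^\nu\sim\P$ be the measure under which $B$ has constant drift $\nu$ and $W$ is still a Brownian motion. Put $Y^n_s=u_n(s,X_s)$ and, for $j>|x|+|a|$,
\[
\tau_j=\inf\{s\geq t:|X_s|+|I_s|\geq j\}\wedge T.
\]
For $n\geq j$ we have $I1_{[t,\tau_j]}\in\Ac_n$. By (S1),
\[
Y^n_{s\wedge\tau_j}+\int_t^{s\wedge\tau_j}f_n(X_r,I_r,Y^n_r)dr
\]
is a $\P^\nu$-submartingale. On $[t,\tau_j]$ we have $Y^n\leq C_j$ and $|f_n(X,I,Y^n)|\leq C_j+L|Y^n|$, with $C_j$ independent of $n$. Therefore
\[
\E^\nu|Y^n_{s\wedge\tau_j}|\leq2C_j-\E^\nu Y^n_{s\wedge\tau_j}\leq2C_j-u(t,x)+\int_t^s\big(C_j+L\,\E^\nu|Y^n_{r\wedge\tau_j}|\big)dr.
\]
By Gronwall's lemma, the left-hand side is bounded in $n$ and $s$. By monotone and dominated convergence, the process
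\[
N_s=Y_s+\int_t^sf(X_r,I_r,Y_r)dr,
\]
stopped at $\tau_j$, is a $\P^\nu$-submartingale.

Meyer's theorem \cite[VI.18]{DM} states that an increasing limit of c\`adl\`ag supermartingales is a.s.\ c\`adl\`ag. We apply it, with reversed signs, to $Y^n_{s\wedge\tau_j}+\int_t^{s\wedge\tau_j}((1+L)C_j+L|Y_r|)dr$. These are continuous submartingales that decrease to an integrable limit. Since a.s.\ $\tau_j=T$ for large $j$, the process $Y$ is a.s.\ finite and c\`adl\`ag.

The Doob--Meyer decomposition and martingale representation under $\P$ now give $dN=dK+ZdW+VdB$, with $K$ predictable and nondecreasing. Under $\P^\nu$, the predictable finite variation part of $N$ is $K+\int V\cdot\nu\,ds$, and it must be nondecreasing as well. If $\dot K$ is the density of the absolutely continuous part of $K$, then a.e.\ $\dot K+V\cdot\nu\geq0$ for all $\nu\in\mathbb Z^d$. Hence $V=0$. Finally, $Y_T=g(X_T)$, and $\sup_sY^+_s\leq\sup_su_0(s,X_s)$ is integrable.
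\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Combine Propositions \ref{Pupper} and \ref{Pexist}. The components $Z$ and $K$ are determined by $Y$, by uniqueness of the canonical decomposition.
\end{proof}

\section{Feynman-Kac representation formula}

\begin{Definition}
A real-valued upper semicontinuous function $w$ on $[0,T]\times\R^d$ is a (viscosity) \emph{subsolution} of \eqref{PDE} if $w(T,\cdot)\leq g$ and
\[
-\partial_t\varphi-\Lc\varphi+F(x,w,\varrho\trans D\varphi)\leq0
\]
at every local maximum point of $w-\varphi$ relative to $[0,T)\times\R^d$, for every $\varphi\in C^{1,2}$. \emph{Supersolutions} are defined symmetrically. A function $v$ on $[0,T)\times\R^d$, bounded on bounded sets, is a \emph{viscosity solution} if its semicontinuous envelopes $v^*$ and $v_*$ on $[0,T]\times\R^d$ are a subsolution and a supersolution, respectively.
\end{Definition}

The inequalities also hold for extrema relative to $[t_0,T)\times\R^d$, for any $t_0$. To see this, add $\pm((t_0-t)^+)^3/\eta$ to the test function and let $\eta\to0$.

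\subsection{The maximal viscosity solution}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
We have $F_n\leq F$ and $g\leq g_n$. So a subsolution $w\in\Pc$ is also a subsolution of the equation for $u_n$, and (S2) gives $w\leq u$. Since $u\leq u_0\in\Pc$, this proves (b)$\Rightarrow$(c). The implication (a)$\Rightarrow$(b) is clear. It remains to show that $u$ is a viscosity solution under (c).

The half-relaxed limits of the decreasing sequence $(u_n)$ are $u$ and $u_*$. By Dini's theorem, $F_n\to F$ locally uniformly. The stability theorem \cite[Section 6]{CIL} gives both viscosity inequalities on $[0,T)\times\R^d$. Upper semicontinuity gives $u^*(T,\cdot)\leq g$.

For the other terminal inequality, fix $x_0$ and $\eps>0$. Choose $A$ so large that
\[
\chi(x)=g(x_0)-\eps-A|x-x_0|^2
\]
satisfies $\chi\leq g$ for $|x-x_0|\leq1$, and $\chi\leq u$ for $|x-x_0|=1$ and all times. On $Q=[0,T]\times\{|x-x_0|\leq1\}$ all $u_n$ are bounded by one constant $R$. Choose
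\[
A'>\sup\big\{|\Lc\chi(x)|+|F(x,y,\varrho\trans D\chi(x))|:\ |x-x_0|\leq1,\ |y|\leq R\big\}.
\]
A negative minimum of $u_n-\chi+A'(T-t)$ on $Q$ would be attained where $t<T$ and $|x-x_0|<1$. There we would have $0\leq-A'-\Lc\chi+F_n(x,u_n,\varrho\trans D\chi)<0$. Hence $u\geq\chi-A'(T-t)$ on $Q$, and $u_*(T,x_0)\geq g(x_0)-\eps$.
\end{proof}

\subsection{Growth estimates}

Since $b$ and $\sigma$ grow at most linearly, the bound on $\varrho$ in (Q) gives
\begin{equation}\label{psi}
|\varrho\trans D\psi|\leq C,\qquad|\sigma\trans D\psi|+|\Lc\psi|\leq C\psi.
\end{equation}
Consequently, for every $m>0$,
\begin{equation}\label{Psi}
|\Lc(\psi^m)|\leq C_m\psi^m,\qquad|\varrho\trans D(\psi^{q'})|^q\leq C\psi^{q'}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Let $\chi=-e^{\lambda(T-t)}(\eps\psi^{q'}+C_\eps)$ with $\eps\leq e^{-\lambda T}$. By (Q$_0$) and \eqref{Psi},
\[
-\partial_t\chi-\Lc\chi+F(x,\chi,\varrho\trans D\chi)\leq(C-\lambda)|\chi|,
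\]
with $C$ independent of $\lambda$ and $\eps$. For $\lambda=C$ the function $\chi$ is a subsolution. Theorem \ref{T1}(ii) yields
\begin{equation}\label{lower}
u\geq-e^{\lambda T}(\eps\psi^{q'}+C_\eps),\qquad0<\eps\leq e^{-\lambda T},
\end{equation}
and the remaining assertions follow from Theorem \ref{T1}.
\end{proof}

For an upper bound, take $n=0$ in \eqref{un}, and write $X^0$ for the state with zero control started from $(t,x)$. The Markov property and Gronwall's lemma give
\begin{equation}\label{upper}
u(t,x)\leq u_0(t,x)\leq e^{LT}\,\E\Big[\int_t^Tf^+(X_s^0,0,0)ds+g^+(X_T^0)\Big].
\end{equation}

\begin{Remark}\label{Rsame}
These results contain \cite[Theorem 1.1]{CPX}. Indeed, \eqref{CPX} implies (Q$_0$). Optimizing over $\eps$ in \eqref{lower} and using \eqref{upper}, we get $-C\jb x^{q_F\vee p_g}\leq u\leq C\jb x^{p_F\vee q_g}$. The submartingale $N$ in Proposition \ref{Pexist} then satisfies $\sup_s|N_s|\in L^2$, so both parts of its Doob--Meyer decomposition are square integrable. Our maximal solution thus lies in the class used in \cite{CPX}, and it is the maximal solution there.
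\end{Remark}

\section{Comparison principle}

\subsection{Linearization}

Condition (G) controls the error made in doubling the variables only up to a large factor $\Lambda$. We therefore double at $N$ widely separated scales and average. For any given control, at most one scale is affected by this factor.

\begin{Lemma}\label{Llin}
Assume {\rm(G)}. Let $w$ be a subsolution, $v$ a supersolution, $\theta\geq0$ and $\varphi\in C^2$. Suppose that $\theta(w-v)-v-\varphi$ has a local maximum at $(\hat t,\hat x)$, relative to $[t_0,T)\times\R^d$. Then, at this point,
\begin{equation}\label{lin}
-\partial_t\varphi-\Lc\varphi\leq L\theta|w-v|+F(\hat x,v,-\varrho\trans D\varphi).
\end{equation}
\end{Lemma}

\begin{proof}
For $\theta=0$ this is the supersolution property, so let $\theta>0$. We may assume that the maximum is strict on a compact relative neighbourhood $Q$. Let $\hat w,\hat v$ be the values of $w,v$ at $(\hat t,\hat x)$. Take $R>|\hat w|+|\hat v|+1$ such that $|x|\leq R$ on $Q$, and let $\Lambda$ be given by (G).

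\textbf{Step 1. Choice of scales.} Fix an integer $N>\theta\Lambda$ and $\eta\in(0,1)$, and put $r_1=0$. For $i=1,\dots,N$, choose first $\eps_i\in(0,\eta)$ and then $r_{i+1}>r_i$ such that, for $|x|,|x'|,|y|\leq R$,
\begin{align}
|f(x',a,y)-f(x,a,y)|&\leq\eta&&\text{if }|a|\leq r_i\text{ and }|x-x'|^2\leq\eps_i,\label{sc1}\\
f(x,a,y)&\geq(1+|a|)/\eps_i&&\text{if }|a|\geq r_{i+1}.\label{sc2}
\end{align}
This is possible because $f$ is continuous and superlinear in $a$. Below, $o(1)$ refers to $\eta\to0$ with $N$ fixed, and $C$ is independent of $N$ and $\eta$.

\textbf{Step 2. Viscosity inequalities.} Let $((t_i,x_i)_{i\leq N},(t,x))$ maximize over $Q^{N+1}$ the function
\[
\frac\theta N\sum_{i=1}^N\Big[w(t_i,x_i)-\frac{|x_i-x|^2}{2\eps_i}-\frac{|t_i-t|^2}{2\eps_i^2}\Big]-(1+\theta)v(t,x)-\varphi(t,x).
\]
By semicontinuity and strictness, as $\eta\to0$ all these points tend to $(\hat t,\hat x)$ and all penalty terms tend to $0$. Moreover, $w_i:=w(t_i,x_i)\to\hat w$ and $v_0:=v(t,x)\to\hat v$. Put
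\[
\tau_i=\frac{t_i-t}{\eps_i^2},\qquad P_i=\frac{x_i-x}{\eps_i},\qquad z_i=\varrho\trans(x_i)P_i,
\]
and define $(\tau,P)$ by
\[
(1+\theta)(\tau,P)=\frac\theta N\sum_i(\tau_i,P_i)-(\partial_t\varphi,D\varphi)(t,x).
\]
Then $\eps_i|\tau_i|=o(1)$ and $\eps_i|P_i|^2=|x_i-x||P_i|=o(1)$.

We apply the theorem on sums \cite[Theorem 3.2]{CIL} in the space-time variables and keep the spatial blocks of the matrices. This gives symmetric matrices $S_i,S$ such that
\begin{align}
F(x_i,w_i,z_i)&\leq\tau_i+b(x_i)\cdot P_i+\tfrac12\mathrm{tr}[\sigma\sigma\trans(x_i)S_i],\label{vi}\\
F(x,v_0,\varrho\trans(x)P)&\geq\tau+b(x)\cdot P+\tfrac12\mathrm{tr}[\sigma\sigma\trans(x)S],\label{v0}
\end{align}
and, for all vectors $h_i,h\in\R^d$,
\[
\frac\theta N\sum_iS_ih_i\cdot h_i-(1+\theta)Sh\cdot h\leq\frac\theta N\sum_i\Big(\frac{|h_i-h|^2}{\eps_i}+\eta|h_i|^2\Big)+D^2\varphi\,h\cdot h+\eta|h|^2.
\]
Taking only one $h_i$ nonzero gives $S_i\leq(\eps_i^{-1}+\eta)\mathrm{Id}$. By \eqref{vi} and Assumption \ref{A}(iii), $-C\leq F(x_i,0,z_i)\leq C/\eps_i$ for small $\eta$. Hence
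\begin{equation}\label{premise}
|x_i-x|^2\big(1+|z_i|^2+|F(x_i,0,z_i)|\big)=o(1).
\end{equation}
Next take for $h_i$ and $h$ corresponding columns of $\sigma(x_i)$ and $\sigma(x)$, and sum over the columns. As $b$ and $\sigma$ are Lipschitz, \eqref{vi} and \eqref{v0} give
\[
\Delta:=(-\partial_t\varphi-\Lc\varphi)(\hat t,\hat x)\leq(1+\theta)F(x,v_0,\varrho\trans(x)P)-\frac\theta N\sum_iF(x_i,w_i,z_i)+o(1).
\]
Let $a$ attain the maximum in \eqref{dual} for $F(x,v_0,\varrho\trans(x)P)$. Put
\[
\bar f=f(x,a,v_0),\qquad\zeta=\varrho\trans(x)D\varphi(t,x),\qquad\phi_i=-a\cdot z_i-F(x_i,w_i,z_i).
\]
Since $|z_i-\varrho\trans(x)P_i|=o(1)$, we obtain
\begin{equation}\label{Delta}
\Delta\leq a\cdot\zeta-(1+\theta)\bar f+\frac\theta N\sum_i\phi_i+o(1)(1+|a|).
\end{equation}

\textbf{Step 3. Averaging.} If $|a|\leq r_i$, then \eqref{sc1} gives $\phi_i\leq f(x_i,a,w_i)\leq f(x,a,w_i)+\eta$. If $|a|\geq r_{i+1}$, then \eqref{sc2} gives $\phi_i\leq C(1+|a|\eps_i^{-1/2})\leq f(x,a,w_i)$ for small $\eta$. In both cases
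\[
\phi_i\leq\bar f+L|\hat w-\hat v|+o(1).
\]
At most one index satisfies $r_i<|a|<r_{i+1}$. For that index, \eqref{premise} and (G) give
\[
\phi_i\leq-a\cdot z_i-\Lambda F(x,0,z_i/\Lambda)+C\leq\Lambda f(x,a,0)+C\leq\bar f+\big[(\Lambda-1)\bar f+C\big].
\]
As $\bar f$ is bounded below, we may take $C$ so large that the last bracket is nonnegative for every $a$. With $\mu=1-\theta(\Lambda-1)/N>0$, inequality \eqref{Delta} becomes
\begin{align*}
\Delta&\leq a\cdot\zeta-\mu\bar f+o(1)(1+|a|)+L\theta|\hat w-\hat v|+C\theta/N\\
&\leq\mu\max_{|e|\leq o(1)}F\big(x,v_0,-(\zeta+e)/\mu\big)+o(1)+L\theta|\hat w-\hat v|+C\theta/N.
\end{align*}
Letting $\eta\to0$ and then $N\to\infty$ proves \eqref{lin}.
\end{proof}

\subsection{A family of barriers}

Assume (Q), and let $k$ be a gauge satisfying \eqref{test}. Then $\Sigma(r)=\int_1^r\frac{dr'}{r'k(r')}$ is a $C^2$ diffeomorphism from $(0,\infty)$ onto $\R$. Define
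\[
\varsigma(x)=\Sigma(\psi(x)),\qquad R(s)=\Sigma^{-1}(2s),\qquad\Xi(s)=R(s)^{2q'}.
\]
Then $\varsigma(x)\to\infty$ as $|x|\to\infty$, and $\Xi(s)\to0$ as $s\to-\infty$. Since $R'=2Rk(R)$,
\begin{equation}\label{Xi}
\Xi'=4q'k(R)\,\Xi\geq\Xi,\qquad0\leq\Xi''\leq(4q'+2)k(R)\,\Xi'.
\end{equation}
In particular,
\begin{equation}\label{coercive}
\Xi\big(\tfrac12\varsigma(x)+h\big)\geq e^h\psi(x)^{2q'}\qquad\text{for }h\geq0.
\end{equation}
Note also that $\psi^{q'}k(\psi)^{q'}\leq C\psi^{2q'}$.

\begin{Lemma}\label{Lbar}
For every $C_1$ there is $C_2$ with the following property. Let $c\in\R$ and $\chi=\Xi(\varsigma+c)$. At every point where
\[
\Xi'(\varsigma+c)\leq C_1\psi^{q'}k(\psi)^{q'}\qquad\text{or}\qquad\Xi(\varsigma+c)\leq C_1\psi^{q'}k(\psi)^{q'-1},
\]
we have $|\Lc\chi|+|\varrho\trans D\chi|^q\leq C_2\,\Xi'(\varsigma+c)$.
\end{Lemma}

\begin{proof}
Either inequality gives $R(\varsigma+c)\leq C\psi$, hence $k(R)\leq Ck(\psi)$. By \eqref{Xi}, in both cases $\Xi'\leq C(\psi k(\psi))^{q'}$ and $\Xi''\leq Ck(\psi)\Xi'$. From \eqref{psi} and $|\Sigma''(r)|\leq2/(r^2k(r))$ we get
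\[
|\Lc\varsigma|\leq C,\qquad|\sigma\trans D\varsigma|\leq\frac C{k(\psi)},\qquad|\varrho\trans D\varsigma|\leq\frac C{\psi k(\psi)}.
\]
Thus $|\Lc\chi|\leq\Xi'|\Lc\varsigma|+\Xi''|\sigma\trans D\varsigma|^2\leq C\Xi'$. Since $q'(q-1)=q$, we also have
\[
|\varrho\trans D\chi|^q\leq C\,\Xi'\,(\Xi')^{q-1}(\psi k(\psi))^{-q}\leq C\,\Xi'.\qedhere
\]
\end{proof}

\subsection{Continuity and uniqueness}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Let $\chi_0=C_0e^{\lambda_0(T-t)}\psi^{q'}$ and $\delta=\lambda_0^{-1}\log2$. By \eqref{Psi}, we can fix $\lambda_0$, depending only on $C_0$ and the coefficients, such that
\begin{equation}\label{chi0}
-\partial_t\chi_0-\Lc\chi_0\geq L\chi_0+M\psi^{q'}+2^qM|\varrho\trans D\chi_0|^q
\end{equation}
on the strip $[(T-\delta)^+,T]\times\R^d$. It suffices to prove $w\leq v$ on this strip. Indeed, the terminal condition enters only through $w(T,\cdot)\leq v(T,\cdot)$, so the argument can be repeated with the same $\delta$. Below, $n$ is an arbitrary integer, and $\lambda$ is a large constant that does not depend on $n$.

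\textbf{Step 1. We show that $v\geq-\chi_0$.} Put $s=\varsigma(x)+\lambda(T-t)-n$. By \eqref{class} and \eqref{coercive}, the function
\[
e^{-L(T-t)}(-v-\chi_0)-\Xi(s)
\]
attains its maximum $\mathfrak m$ on the strip. Suppose that $\mathfrak m>0$. Since $v(T,\cdot)\geq w(T,\cdot)\geq-\chi_0(T,\cdot)$, a maximum point has $t<T$. At that point $\Xi(s)\leq-v\leq C_0\psi^{q'}k(\psi)^{q'-1}$, so Lemma \ref{Lbar} applies.

We use \eqref{lin} with $\theta=0$ and $\varphi=\chi_0+e^{L(T-t)}(\Xi(s)+\mathfrak m)$. At the maximum point $|v|=\varphi$, so (Q) gives
\[
-\partial_t\varphi-\Lc\varphi\leq L\varphi+M\psi^{q'}+M|\varrho\trans D\varphi|^q.
\]
Subtracting \eqref{chi0}, we obtain
\[
\lambda\,\Xi'(s)\leq C\big(|\Lc[\Xi(s)]|+|\varrho\trans D[\Xi(s)]|^q\big)\leq C\,\Xi'(s),
\]
with $C$ independent of $\lambda$ and $n$. This is false for large $\lambda$. Hence $\mathfrak m\leq0$, and letting $n\to\infty$ proves the claim.

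\textbf{Step 2. We show that $w\leq v$.} For $\theta\geq0$ and $(t,x)$ in the strip, now put
\[
s=\theta e^{2L(T-t)}+\varsigma(x)+\lambda(T-t)-n,\qquad\Phi(\theta,t,x)=\theta(w-v)-v-\chi_0-\Xi(s).
\]
By Step 1, $\Phi\leq C\theta\psi^{2q'}-\Xi(s)$. Using \eqref{coercive} with $h=\theta+\frac12\varsigma-n$, we see that $\Phi\to-\infty$ as $\theta+|x|\to\infty$. So the upper semicontinuous function $\Phi$ attains its maximum over all three variables.

Suppose that this maximum is positive. At a maximum point, $\theta(w-v)>v+\chi_0\geq0$. Hence $\theta>0$, $w>v$, $t<T$, and
\begin{equation}\label{absv}
|v|\leq\theta(w-v)+\chi_0.
\end{equation}
Since $\theta>0$, we have $\partial_\theta\Phi=0$, that is,
\begin{equation}\label{foc}
w-v=e^{2L(T-t)}\,\Xi'(s).
\end{equation}
It follows that $\Xi'(s)\leq3C_0\psi^{q'}k(\psi)^{q'}$, so Lemma \ref{Lbar} applies.

Now freeze $\theta$ and apply Lemma \ref{Llin} with $\varphi=\chi_0+\Xi(s)$. By \eqref{foc}, $-\partial_t[\Xi(s)]=2L\theta(w-v)+\lambda\Xi'(s)$. Using (Q) and \eqref{absv}, we get
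\begin{multline*}
-\partial_t\chi_0-\Lc\chi_0+2L\theta(w-v)+\lambda\Xi'(s)-\Lc[\Xi(s)]\\
\leq2L\theta(w-v)+L\chi_0+M\psi^{q'}+2^qM\big(|\varrho\trans D\chi_0|^q+|\varrho\trans D[\Xi(s)]|^q\big).
\end{multline*}
By \eqref{chi0} and Lemma \ref{Lbar}, $\lambda\Xi'(s)\leq C\Xi'(s)$ with $C$ independent of $\lambda$ and $n$. This is again false for large $\lambda$.

Thus $\Phi\leq0$. Letting $n\to\infty$ gives $\theta(w-v)\leq v+\chi_0$ for every $\theta\geq0$. Letting $\theta\to\infty$ gives $w\leq v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
Put $U=\psi^{q'}k(\psi)^{q'}$. Since $k$ is a gauge,
\[
U(x')\leq U(x)\big(1+\psi(x')^{2q'}/\psi(x)^{2q'}\big).
\]
By \eqref{Psi}, $\E[\psi(X_s^0)^{2q'}]\leq C\psi(x)^{2q'}$. As $f(\cdot,0,0)=-\min_zF(\cdot,0,z)$, estimate \eqref{upper} gives $u\leq CU$. By part (i), $u\geq-C\psi^{q'}$. Part (ii), applied to $u$ and $u_*$, shows that $u$ is continuous. If $v$ is a solution in the stated class, then $v^*\leq u$ by Theorem \ref{T1}(ii), and $u\leq v_*$ by part (ii).
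\end{proof}

\section{Sharpness of the assumptions}

In this section $F$ does not depend on $y$, so $u$ is given by \eqref{value}. The conjugate of $|z|^q$ is $c_q|a|^{q'}$, with $c_q=(q-1)q^{-q'}$. In the first three subsections we take
\[
\varrho(x)=\mathrm{diag}(\jb{x_1}^{p_\varrho},0,\dots,0),\qquad\xi=\xi(x_1)=\int_0^{x_1}\jb r^{-p_\varrho}dr.
\]
The map $\xi$ is a diffeomorphism of $\R$, concave on $[0,\infty)$, and $1+|\xi|\leq C\psi(x)$. The first coordinate will have no drift and no noise of its own. Thus $d\xi=\alpha^1dt$ and $|\varrho\trans D\varphi|=|\partial_\xi\varphi|$.

\subsection{Growth from below}

\begin{proof}[Proof of Theorem \ref{T3}(i) and (ii)]
Let $d=1$, $b=\sigma=0$ and $F=|z|^q$.

For (i), take $g=-c|\xi|^{q'}$ with $cT^{q'-1}>c_q$. From time $0$, the constant control $a$ costs $c_qT|a|^{q'}-c|\xi+aT|^{q'}$, which tends to $-\infty$ as $a\to\infty$.

For (ii), define $\ell(t)>0$ for $t<T$ by $\int_{\ell(t)}^\infty\frac{dr}{rk(r)}=T-t$. Then $\ell'=\ell k(\ell)$ and $\ell(T-)=\infty$. Put $v(T,\cdot)=0$ and
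\[
v(t,x)=-\int_{\ell(t)}^{\xi\vee\ell(t)}(rk(r))^{q'-1}dr.
\]
This function is continuous and satisfies the stated bounds. It vanishes for $\xi<\ell$. For $\xi>\ell$,
\[
-\partial_tv+|\partial_\xi v|^q=(\xi k(\xi))^{q'}-(\ell k(\ell))^{q'}\geq0.
\]
At $\xi=\ell$ it has a concave corner, so no test function touches it from below. Hence $v$ is a supersolution.
\end{proof}

\subsection{A doubling strategy}\label{Sdouble}

We build a moving wall that reaches infinity in finite time. It is expensive to cross, except that at each stage it opens with positive probability. A controller with unbounded speed can run ahead of it until it opens. A controller with bounded speed must eventually be overtaken.

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
\textbf{Step 1. The coefficients.} Put $U_j=(2^jk(2^j))^{q'}$ for $j\geq0$, so that $2<U_{j+1}/U_j\leq4^{q'}$. Since \eqref{test} fails, we can choose $c$ such that the numbers $\tau_j=c/k(2^j)$ satisfy $\sum_{j\geq1}3\tau_j=T/2$. Let $s_1=0$ and $s_{j+1}=s_j+3\tau_j$. We call $[s_j,s_{j+1}]$ \emph{stage} $j$, and split it into three \emph{phases} of length $\tau_j$.

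The state is $x=(x_1,x_2,s)$, with $b=(0,0,1)$ and $\sigma=\mathrm{diag}(0,\sigma_0(s),0)$. The coordinate $s$ is thus a clock. The function $\sigma_0$ is a sum of nonzero smooth bumps, one inside the first phase of each stage, small enough for $\sigma_0$ to be Lipschitz. The increment $G_j$ of $x_2$ over stage $j$ is a nondegenerate Gaussian variable.

There are smooth periodic functions $\phi_j\colon\R\to[0,1]$ such that, for all $y\in\R$,
\begin{equation}\label{coin}
\E[\phi_j(y+G_j)]\geq\frac{U_{j-1}}{U_j},\qquad\P\big(\phi_j(y+G_j)>0\big)\leq(1+2^{-j})\frac{U_{j-1}}{U_j}.
\end{equation}
Indeed, take a $1$-periodic function $\phi$ for which both inequalities are strict when $y+G_j$ is replaced by a uniform variable on $[0,1]$. Then set $\phi_j=\phi(N\,\cdot)$ with $N$ large. This works because $NG_j$ modulo $1$ tends to the uniform law in total variation.

We define a smooth function $m(s,x_2)$ for $s<T/2$. In the first two phases of stage $j$, let
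\[
m(s,x_2)=U_j\,\E\Big[\phi_j\Big(x_2+\int_s^{s_{j+1}}\sigma_0(r)dW^2_r\Big)\Big].
\]
In the second phase this equals $U_j\phi_j(x_2)$. In the third phase, interpolate monotonically in $s$ between $U_j\phi_j(x_2)$ and $U_{j+1}\E[\phi_{j+1}(x_2+G_{j+1})]$; by \eqref{coin} the latter is at least $U_j$. For $s\leq0$ put $m(s,\cdot)=m(0,\cdot)\geq U_0\geq1$. Then
\[
\partial_sm+\tfrac12\sigma_0^2\,\partial^2_{x_2}m\geq0,\qquad0\leq m\leq U_{j+1}\ \text{ in stage }j.
\]

The position $\ell(s)$ of the wall is smooth and nondecreasing, and equals $2$ for $s\leq0$. In stage $j$ it equals $2^j$ in the first phase and $2^{j+1}$ in the third, and $\ell'\leq C2^jk(2^j)$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For a constant $A>0$ to be fixed later, set
\[
h=A\,m\,\chi(\xi/\ell),\qquad\Pi=A\,m\,\chi'(\xi/\ell)\frac{\xi\ell'}{\ell^2}+|\partial_\xi h|^q\qquad\text{for }s<T/2,
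\]
and $h=\Pi=0$ for $s\geq T/2$. Since $\ell\to\infty$, $h$ is smooth and $\Pi$ is $C^1$. Moreover $\Pi\geq0$, and $\Pi$ vanishes unless $m>0$ and $\ell/2<\xi<\ell$. In stage $j$ we have $\Pi\leq C_A\big(U_jk(2^j)+(2^{-j}U_j)^q\big)$. Therefore
\begin{equation}\label{Pi}
0\leq\Pi\leq C_A\,\xi^{q'}k(\xi)^{qq'}\ \text{ for }\xi>1,\qquad\Pi=0\ \text{ for }\xi\leq1.
\end{equation}
We take $F=|z|^q-\Pi$ and $g=0$, so that $f=c_q|a|^{q'}+\Pi$.

Clearly $u\geq0$, and $u=0$ for $\xi\leq1$. From a point with $\xi>1$, move to the left at the constant speed $\xi k(\xi)^q$ until reaching $0$. This takes time at most $k(\xi)^{-q}$, at a running cost of at most $C\xi^{q'}k(\xi)^{qq'}$. As $qq'-q=q'$, we obtain
\begin{equation}\label{uclass}
0\leq u\leq C\psi^{q'}k(\psi)^{q'}.
\end{equation}

\textbf{Step 2. Bounded controls are expensive.} We start from the open set
\[
O=\{(t,x):\ 0<t<T/4,\ \ -T/4<s<-T/8,\ \ 2<\xi<3\}.
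\]
There $h\geq A$, and the clock passes $T/2$ before time $T$. By construction,
\[
\Lc^ah+c_q|a|^{q'}+\Pi\geq\Lc h-|\partial_\xi h|^q+\Pi\geq0.
\]
Under a bounded control, $\xi$ is bounded, so $h$ and its derivatives are bounded along the trajectory. Let $\vartheta$ be the first time at which $\xi\leq\ell/2$. It occurs before the clock reaches $T/2$, and $h$ vanishes at that time. It\^o's formula gives
\begin{equation}\label{expensive}
A\leq\E\int_t^\vartheta\big(c_q|\alpha_r|^{q'}+\Pi(X_r)\big)dr.
\end{equation}
Hence $u\geq A$ on $O$.

\textbf{Step 3. An unbounded control is cheap.} Move to $\xi=2$ at bounded speed before the clock reaches $0$. Let $J$ be the first stage $j$ in which $\phi_j(x_2)=0$ at the end of the first phase. Keep $\xi=\ell(s)$ until the end of the first phase of stage $J$, and use the zero control afterwards.

During the second phase of stage $J$ we have $m=0$, and later we have $\xi=2^J\leq\ell/2$. So $\Pi$ vanishes along the whole trajectory. By \eqref{coin}, $\P(J>j)\leq eU_0/U_j$. In stage $j$ the control is nonzero only if $J>j$, and it then costs at most $C\tau_jU_j$. The total expected cost is therefore at most
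\[
C+C\sum_{j\geq1}\tau_jU_j\,\P(J>j)\leq C_*,
\]
where $C_*$ does not depend on $A$. We fix $A>C_*$.

\textbf{Step 4. A second solution.} For $\zeta\neq0$, let $u^\zeta$ be the function \eqref{value} for the bounded potential $\Pi^\zeta=(1-|\zeta\xi|)^+\Pi$. By Theorem \ref{T2}(iii) it is a continuous viscosity solution of the corresponding equation.

Switch off the control of Step 3 after stage $j_0$, where $2^{j_0}\geq1/|\zeta|$. The resulting control is bounded, and $\Pi^\zeta$ vanishes along its trajectory. Hence
\begin{equation}\label{cheap}
u^\zeta\leq C_*<A\leq u\qquad\text{on }O,\quad\text{for all }\zeta\neq0.
\end{equation}
As $\zeta\downarrow0$, the functions $u^\zeta$ increase to a function $\underline u$ with $0\leq\underline u\leq u$. Their half-relaxed limits are $\underline u$ and $\underline u^*$, and $\Pi^\zeta\to\Pi$ locally uniformly. By stability, $\underline u$ satisfies both viscosity inequalities. The terminal condition follows from $0\leq\underline u\leq u$. By \eqref{uclass} and \eqref{cheap}, $\underline u$ and $u$ are the required solutions.
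\end{proof}

Steps 2 and 3 also show that the infimum in \eqref{value} can become strictly smaller when all predictable controls are allowed, even under \eqref{CPX}.

\subsection{Discontinuity caused by growth from above}

\begin{Proposition}\label{Pdisc}
Let $\beta>(1-p_\varrho)q'$. In each of the following cases there are coefficients satisfying Assumption \ref{A} and {\rm(Q)} for which $u$ is discontinuous:
\begin{enumerate}
\item[\rm(a)] $g=0$ and $F=|z|^q-\Pi(x)$, with $0\leq\Pi\leq C\jb x^\beta$;
\item[\rm(b)] $F=|z|^q$ and $0\leq g\leq C\jb x^\beta$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use the construction of Section \ref{Sdouble} with the gauge $k(r)=\log^2(e^2+r)$. By \eqref{Pi}, $\Pi\leq C\jb x^\beta$.

(a) Add $\zeta$ as a fourth coordinate that does not move, and use the potential $\Pi^\zeta$. By \eqref{cheap}, the value function is discontinuous at $\zeta=0$.

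(b) The functions $\Pi$ and $D\Pi$ are bounded on each half-space $\{s\leq s_j\}$. So we can choose a nonincreasing function $\eta(s)$, positive for $s<T/2$, that decays so fast at $T/2$ that $\eta\Pi$ is globally Lipschitz. Add three coordinates $x_4,x_5,\zeta$, without noise or control, with respective drifts $\eta\Pi$, $|x_1|$ and $0$. We start from $O$ with $x_4=x_5=0$.

Consider a bounded control, and let $j$ be the stage containing $\vartheta$; negative clock values are counted in stage $1$. If $j\geq2$, then $\xi\geq2^{j-2}$ throughout stage $j-1$. Since $\xi(\cdot)$ is concave and $\tau_j$ is of order $j^{-2}$, it follows that
\begin{equation}\label{record}
2^jj^{-2}\leq C\big(1+\xi(X_T^5)\big).
\end{equation}
This also holds for $j=1$. On the other hand,
\[
\int_t^\vartheta\Pi(X_r)dr\leq\min\Big\{\frac{X_T^4}{\eta(s_{j+1})},\ C2^{jq'}j^{2qq'}\Big\}.
\]
By \eqref{record}, $j$ is bounded in terms of $X_T^5$, and the second entry is at most $C'\jb{X_T^5}^\beta$. So there is a continuous function $\Gamma>0$, independent of the control, such that
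\[
\int_t^\vartheta\Pi(X_r)dr\leq\bar g(X_T),\qquad\bar g(x):=\min\{\Gamma(x_5)|x_4|,\ C'\jb{x_5}^\beta\}.
\]

Take $F=|z|^q$ and $g=(1-|\zeta x_5|)^+\bar g$. For $\zeta=0$, \eqref{expensive} gives $u\geq A$. For $\zeta\neq0$, use the control of Step 3, switched off after stage $j_0$. If $J\leq j_0$, then $X_T^4=0$. If $J>j_0$ and $j_0$ is large, then $X_T^5\geq1/|\zeta|$ by \eqref{record}. In both cases $g(X_T)=0$, so $u\leq C_*<A$.
\end{proof}

\subsection{Discontinuity caused by a gap between $p$ and $q$}

\begin{proof}[Proof of Theorem \ref{T3}(iv)]
Put $\varpi=\max\{1,p/2\}$ and $\nu=2/(p-1)$, and fix an integer $n>\nu+2$. Write $x=(\xi,y)\in\R\times\R^n$. Take $b=0$, $\varrho=\mathrm{diag}(1,0,\dots,0)$ and $\sigma=\mathrm{Id}-\varrho$. Thus $\xi$ is controlled and $y$ is a Brownian motion. Let
\[
\mathcal D=\{\xi\leq|y|^{2/p}\},\qquad\kappa=\big(1\wedge\mathrm{dist}(\cdot,\mathcal D)\big)^\gamma,\qquad F=|z|^p+\kappa(x)|z|^q.
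\]
Then $f=c_p|a|^{p'}$ on $\mathcal D$, and everywhere
\begin{equation}\label{fbounds}
0\leq f(x,a)\leq\min\big\{c_p|a|^{p'},\ c_q\kappa(x)^{-1/(q-1)}|a|^{q'}\big\}.
\end{equation}

\textbf{Step 1. A lower bound at the origin.} Define $\delta>0$ by $\delta^{p-1}(p')^p=\frac12\nu(n-2-\nu)$. Since $\nu p=\nu+2$, the function
\[
h_1=\delta\big(1-(\xi^+)^{p'}|y|^{-\nu}\big)\qquad\text{satisfies}\qquad\tfrac12\Delta_yh_1=|\partial_\xi h_1|^p\quad\text{for }y\neq0.
\]
Moreover, $\{h_1>0\}\subset\mathcal D$. Let $h=h_1^+$, extended to $y=0$ by $h(\xi,0)=\delta1_{\{\xi\leq0\}}$. Then $0\leq h\leq\delta$, and $h$ is continuous away from the origin.

Start from the origin at time $t<T$ with a bounded control. The Brownian motion $y$ never returns to $0$. By the It\^o--Tanaka formula, $h(X_s)+\int_t^sf(X_r,\alpha_r)dr$ is a bounded submartingale on $[t+\eps,T]$, for each $\eps>0$. At time $t+\eps$ we have $|\xi|\leq C\eps$, while $y/\sqrt\eps$ is standard Gaussian. As $p'-\nu/2=1$, it follows that $\E[h(X_{t+\eps})]\to\delta$. Hence $u(t,0)\geq\delta$ whenever $g\geq h$.

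\textbf{Step 2. An upper bound near the origin.} Since \eqref{gap} fails, we can choose $\beta$ with $1/(q-\gamma\varpi)<\beta<1/p$. Let $(y_r)$ be an $n$-dimensional Brownian motion started at $0$. For $r\in(0,1]$ put
\[
E_r=\big\{|y_r|\leq\tfrac12(r^\beta/2)^{p/2}\big\}.
\]
Then $\P(E_r^c)\leq C\exp(-cr^{\beta p-1})$. Every point of $\mathcal D$ satisfies $\xi\leq r^\beta/2$ or $|y|\geq(r^\beta/2)^{p/2}$. Hence $\kappa(r^\beta,y_r)\geq cr^{\beta\gamma\varpi}$ on $E_r$. By \eqref{fbounds}, the expected running cost at time $r$ along the path $\xi=r^\beta$ is at most
\[
Cr^{[\beta(q-\gamma\varpi)-q]/(q-1)}+Cr^{(\beta-1)p'}\exp(-cr^{\beta p-1}).
\]
This is integrable near $0$. Fix $\tau<1\wedge T$ so small that its integral over $(0,\tau)$ is at most $\delta/4$ and $\P(E_\tau^c)\leq1/4$. Take
\[
g=\max\big\{h,\ \delta(1-\xi^+/\tau^\beta)^+\big\}.
\]
This function is continuous, also at the origin. It satisfies $h\leq g\leq\delta$, and $g(\tau^\beta,y_\tau)=0$ on $E_\tau$.

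For $0<\eps<\tau$, start from $(\eps^\beta,0)$ at time $T-\tau$ and follow $\xi=(r\vee\eps)^\beta$, where $r$ is the elapsed time. This control is bounded and costs at most $\delta/2$. Thus $u(T-\tau,(\eps^\beta,0))\leq\delta/2$ for all small $\eps$, while $u(T-\tau,0)\geq\delta$ by Step 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
By Remark \ref{Rsame}, the solution of \cite{CPX} is $u$. If $p=q$ and $p_F\vee q_g\leq(1-p_\varrho)q'$, then (G) holds by Remark \ref{RG}, and Theorem \ref{T2}(iii) applies with $k=1$. If $p<q$, use Theorem \ref{T3}(iv) with $\gamma$ small. If $p=q$ and $p_F$ or $q_g$ exceeds $(1-p_\varrho)q'$, use Proposition \ref{Pdisc}(a) or (b), respectively. Each of these examples satisfies \eqref{CPX} with the given exponents.
\end{proof}

\end{document}
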